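# Parallel sliding cubes in time linear in the diameter, with labels and in place

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every fixed dimension, any two connected labeled configurations of $n\ge3$ sliding cubes inside a box of longest side $L$ can be transformed into each other in $O(L)$ parallel steps. No module leaves a constant neighborhood of the box, and the bound is optimal. In three dimensions the best previous bound, for unlabeled cubes, could be as large as $\Theta(L^2)$. In the plane, we improve labeled weakly in-place reconfiguration from quadratic to linear in the perimeter.

## 1. Introduction

### The model

Fix $d\ge2$. All implied constants depend only on $d$. *Cells* are points of $\mathbb Z^d$, and $e,f,g$ denote signed unit coordinate vectors. Two cells are *adjacent* if they differ by such a vector. Distances are in $\ell_\infty$. A *configuration* is a finite connected set of cells, each holding one *module*. We write $A+x$ and $A-x$ for adding and deleting a cell.

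For $e\perp f$, a module at $x$ can make two kinds of move:

- It can *slide* to $x+e$ along modules at $x+f$ and $x+e+f$.
- It can *turn* (make a convex transition) around a module at $x+f$ to $x+e+f$, provided $x+e$ and $x+e+f$ are empty.

In a *step*, several modules move without collisions. The stationary modules, called the *backbone*, must be connected and must include all supporting modules. The *makespan* is the number of steps. Steps are reversible. This is the model of [1, 2].

Our simultaneous moves always sweep disjoint cells, except in *chain moves*, where consecutive modules of a line slide along that line toward an empty cell.

### Previous results

Akitaya, Fekete, Kramer, Molaei, Rieck, Stock and Wallner [1] treat $d=2$. Suppose the two bounding boxes share their south-west corner and have total perimeter $P$. A schedule is *weakly in-place* if it stays within constant distance of their union. The main theorem of [1] gives a weakly in-place schedule of makespan $O(P)$ for unlabeled modules. For labeled modules, [1] obtains either $O(P)$ without the in-place property, or $O(P^2)$ with it. The authors ask about higher dimensions.

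Akitaya, Dorfer, Kramer, Rieck, Shahrouzi and Stock [2] obtain makespan $O(A+h)$ for unlabeled modules when $d=3$. Here $A$ is the area of the projection onto the base of the bounding box, and $h$ is the height. This is $O(n)$, which is worst-case optimal as a function of $n$ alone. However, it is $\Theta(L^2)$ for configurations filling a constant fraction of a cube of side $L$.

For $d\ge4$, I know only of sequential algorithms, which take $O(n^2)$ moves [3, 4].

### New results

**Theorem 1.** *Let $B\subset\mathbb Z^d$ be a box with longest side $L$, and let $C,C'\subseteq B$ be labeled configurations of the same $n\ge3$ modules. There is a schedule from $C$ to $C'$ of makespan $O(L)$ that stays within distance $O(1)$ of $B$. It can be computed in time polynomial in $L$. For unlabeled modules, $n\ge2$ suffices and chain moves are not needed.*

For dense three-dimensional configurations, this lowers the makespan from $O(n^{2/3})$ to $O(n^{1/3})$. In the plane, it shows that the main theorem of [1] holds with labels.

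**Corollary 2.** *Every labeled planar instance with $n\ge3$ has a weakly in-place schedule of makespan $O(P)$.*

*Proof.* Reach the target shape by the unlabeled theorem of [1]. Then correct the labels by Theorem 1, applied to the target's bounding box. ∎

Theorem 1 is sharp in three respects.

1. A step changes each coordinate of a module by at most one. So on *every* shape whose bounding box has longest side $L$, some relabeling needs $L-1$ steps.
2. Two labeled modules cannot be exchanged when $n=2$. They cannot slide, and turns preserve the parity of the coordinate sum.
3. For $d=3$, the box $B$ cannot be replaced by the union of the two bounding boxes. Take the solid boxes $[1,k^2]^2\times\{1\}$ and $[1,k]^2\times[1,k^2]$. For constant $c$, only $O(k)$ cells within distance $c$ of their union satisfy $\max(x_1,x_2)=k+c+1$. Yet $\Omega(k^4)$ modules must visit these cells. This takes $\Omega(k^3)=\Omega(L^{3/2})$ steps.

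### Method and credits

The algorithms of [1, 2] gather modules and then sweep the configuration. We instead grow a solid core geometrically. The core frees distant modules by replacing a part of the configuration with a cheaper connecting network, and it collects them along many routes at once.

Starting from a subtree of a spanning structure follows [1]. Lemma 3 is a version, for all dimensions, of the teleport lemma of [2], with a different proof. Scaffolds made of tile boundaries appear in [5]. The conveyor used for labels adapts an idea of Gozon and Yu [6]. The proof of Theorem 1 assumes no result from these four papers.

## 2. Tools

We use three known results, all constructive in polynomial time.

**(F1) Grid routing [7, 8].** Every permutation of a $k$-dimensional box is a product of $2k-1$ permutations, each of which maps every line of one axis direction to itself. Each direction occurs at most twice. For fixed $k$ and longest side $r$, it is also a product of $O(r)$ rounds of disjoint adjacent transpositions.

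**(F2) Beck–Fiala rounding [9].** Suppose each element lies in at most $t$ sets of a family. Then element weights in $[0,1]$ can be rounded to $\{0,1\}$ while changing the weight of each set by at most $t$.

**(F3) The 15-puzzle [10].** On a $4\times4$ board, every even permutation that fixes the empty cell can be realized.

We also use two elementary observations.

**(F4)** Let $X,X'$ be connected sets of equal size that contain a nonempty connected set $F$. Then $X$ can be changed into $X'$ by at most $|X|$ replacements $X\mapsto X-u+v$, with $u\notin F$, $v\in X'$, and both $X-u$ and $X-u+v$ connected.

To see this, choose $v\in X'\setminus F$ adjacent to $F$. If $v\notin X$, let it replace a vertex at maximum graph distance from $F$ in $X$. Add $v$ to $F$ and repeat.

**(F5)** Root a spanning tree of a configuration at a leaf. A *subtree* consists of a non-root vertex and its descendants. Every subtree with at least $\ell$ vertices contains one with between $\ell$ and $2d\ell$ vertices: take a minimal one with at least $\ell$.

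## 3. Local reconfiguration

### Teleporting one module

**Lemma 3.** *Let $R,T$ be disjoint nonempty connected sets with $A=R\cup T$ connected. Let $a,b\notin A$ be adjacent to $T$. Then single moves transform $A+a$ into $A+b$, keeping $R$ fixed and staying within distance $1$ of $T$.*

*Proof.* We use induction on $|T|$. In this proof, "empty" means not in $A$. Write $x\approx y$ if $A+x$ can be transformed into $A+y$ in the stated way. A *contact* is a cell of $T$ adjacent to $R$. At least one contact exists. Each step below applies to arbitrary empty neighbors $a,b$ of $T$.

**Step 1.** *If $t$ is a contact and $U$ is a component of $T-t$, then all empty neighbors of $U$ are equivalent.*

This is the induction hypothesis for $(A\setminus U,U)$. Call a simple path in $T$ from a neighbor of $a$ to a neighbor of $b$ an *$a$–$b$ path*. It follows that if $a\not\approx b$, every $a$–$b$ path contains every contact.

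Call an empty cell $a=t+e$, with $t\in T$, *parkable at $t$* in either of two cases:

- $a$ is adjacent to $R$. Put $a^*=a$.
- For some $f\perp e$, we have $t+f\in R$ and $a+f$ is empty. Put $a^*=a+f$. A module at $a$ can slide there.

In both cases $a\approx a^*$, and $R+a^*$ is connected and adjacent to $t$. When proving $a\approx b$ for parkable cells, we may therefore assume that $\{a,a^*\}$ and $\{b,b^*\}$ are disjoint.

**Step 2.** *If $a,b$ are parkable at $t_a,t_b$, and $T$ has a non-cut vertex $u\notin\{t_a,t_b\}$, then $a\approx b$.*

Move $a$ to $a^*$. By induction for $(R+a^*,T-u)$, vacate $u$ and fill $b$. Move $b$ to $b^*$, and then $a^*$ back to $a$. By induction for $(R+b^*,T-u)$, vacate $a$ and fill $u$. Finally move $b^*$ to $b$.

**Step 3.** *If $t\in T$, $e\perp f$, and $a=t+e$ and $b=t+f$ are empty, then $a\approx b$.*

Let $c=t+e+f$. If $c$ is empty, turn around $t$. If $c\in T$, then $\{t\}$ and $\{c\}$ are disjoint $a$–$b$ paths, so Step 1 applies. If $c\in R$, Step 2 applies unless $T=\{t\}$. In that case slide $t$ to $b$, and then $a$ to $t$.

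Call an empty cell $a=t+e$, with $t\in T$, a *dock at $t$* if one of the following holds for some $f\perp e$:

- $t+f\in A$ and $a+f\in R$. Here $a^*=a$.
- $t+f\in R$ and $a+f$ is empty. Here $a^*=a+f$.

A dock is parkable. Moreover, if connectivity permits, the module at $t$ can move directly to $a^*$, by a slide or a turn respectively.

**Step 4.** *Any two docks $a,b$, at $t_a,t_b$, are equivalent.*

If $T=\{t\}$, perform $a\to a^*$, $t\to b^*$, $a^*\to t$ and $b^*\to b$.

Otherwise $T$ has at least two non-cut vertices. By Step 2 we may assume that they are $t_a\ne t_b$. By symmetry, assume that $T-t_b$ contains a contact. Then $A+a-t_b$ is connected, so we can move $t_b$ to $b^*$. By induction for $(R+b^*,T-t_b)$, vacate $a$ and fill $t_b$. Then move $b^*$ to $b$.

**Step 5.** *If $a\not\approx b$, then $a$ is equivalent to a dock.*

Let $t$ be the first contact on an $a$–$b$ path. Call an empty cell *good* if it is equivalent to $a$. Call a component of $T-t$, and each of its cells, *good* if the component has a good empty neighbor.

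Every other contact lies after $t$ on the path, so its component is adjacent to $b$. By Step 1 that component is not good. Thus good components contain no contacts, and all their neighbors other than $t$ are empty and good.

The cell $t$ has a good neighbor, namely $a$ or its predecessor on the path. It also has a neighbor in $R$, which is not good. Hence there are $e\perp f$ such that $x=t+e$ is good and $z=t+f$ is not. Put $y=t+e+f$. Then $y\notin T$, since otherwise $y$ and $z$ would be good.

- Suppose $x\in T$. Then $y$ is empty and good, so $z\notin T$. Also $z$ is not empty, since otherwise $y$ could slide to $z$. Thus $z\in R$, and $y$ is a dock at $x$.
- Suppose $x$ is empty. Step 3 gives $z\in A$. If $y\in R$, then $x$ is a dock at $t$. Otherwise $x$ can slide to $y$, so $y$ is good and $z\in R$. Again $x$ is a dock at $t$.

If $a\not\approx b$, Step 5 applies to both cells, and this contradicts Step 4. ∎

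We will apply the lemma with $R\subset A$ both connected and $T$ a component of $A\setminus R$. This is allowed because $A\setminus T$ is then connected.

### Filling prescribed cells

Let $C$ be the disjoint union of a nonempty connected set $R$ and a *supply* $S=\{s_1,\dots,s_N\}$. Assume that $s_1$ is adjacent to $R$, that $s_1s_2s_3s_4$ is a path, and that each prefix $S_j=\{s_1,\dots,s_j\}$ is connected.

For a set $Z$, let $\overline Z$ consist of $Z$ and all its neighbors. A cell of $Z$ is *inner* if it has at least two neighbors in $Z$. An *extension* of $Z$ chooses adjacent inner cells $z,z'$ and a direction $f\perp z'-z$, and adds
$$y=z+f,\qquad y'=z'+f.$$
A *ladder* is a set obtained from $S_4$ by extensions.

One extension puts $s_2$ in a $2\times2$ square of the ladder. If $x$ lies in such a square, one more extension puts any chosen neighbor of $x$ in such a square. Therefore every connected set of $k$ cells containing $s_2$ lies in a ladder of at most $2k+4$ cells.

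**Lemma 4.** *If $Z$ is a ladder and $N\ge|\overline Z|+5$, then single moves transform $C$ into $R\cup\overline Z\cup S_j$ for some $j$. The moves stay within distance $1$ of $S\cup\overline Z$, and their number is bounded in terms of $N$.*

*If $S$ is the interior of a solid cube in $C$, every move is also **safe**: the occupied neighbors of the mover remain connected without it, within distance $2$ of $S\cup\overline Z$.*

*Proof.* We first record three facts about any ladder $Z$ and any configuration $G\supseteq\overline Z$.

**(a)** *The neighbors of an inner cell $z$ are connected in $G-z$, within distance $1$ of $z$. If one neighbor outside $Z$ is also deleted, the others remain so connected.*

If $z+e\in Z$ and $g\perp e$, then $z+g$ is joined to $z+e$ through $z+e+g\in\overline Z$. Take distinct $z+e,z+e'\in Z$. If $e\perp e'$, these two are joined to each other, and every other neighbor is joined to one of them. If $e'=-e$, each of the other $2d-2\ge2$ neighbors is joined to both.

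**(b)** *In an extension with $y\notin Z$, suppose that $y+f\notin G$ or $y'+f\in G$. Then $G-y$ and $G-y-z$ are connected, by detours within distance $1$ of $\{y,z\}$. In $G-y$, the module at $z$ can therefore slide to $y$ along $z',y'$.*

For $g\perp f$, the cell $y+g$ is adjacent to $z+g$. The cell $y+f$, if occupied, is joined to $z'$ through $y'+f$ and $y'$. Now apply (a).

**(c)** *For every inner cell $z$, safe slides transform $G-z$ into $G-s_i$ for some inner cell $s_i$ with $i\le4$.*

This follows from (b) by induction on the extensions.

We now fill the sets $\overline Z$ for the successive ladders in the construction. The current configuration always has the form
$$D=R\cup X\cup S_j,$$
where $X$ is the occupied part of the set being filled. The set $X$ contains the corresponding ladder, so it is connected. Choose $j$ minimal. Then $j\ge N-|X|\ge5$, the cell $s=s_j$ is not in $X$, and $D-s$ is connected. It suffices to pass from $D$ to $D-s+p$ for some cell $p$ that remains to be filled.

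For an empty $p\in\overline{S_4}$, use Lemma 3 with $A=D-s$ and with $T$ the component of $A\setminus R$ containing $S_{j-1}$.

Next suppose that $\overline Z$ is full and that an extension adds $y,y'$, one of which has an empty neighbor. After possibly exchanging the roles of $(y,z)$ and $(y',z')$, one of the following applies.

- Both $y+f$ and $y'+f$ are empty. Turn $y$ around $y'$ to $p=y'+f$.
- Only $y+f$ is empty. Slide $y$ along $y',y'+f$ to $p=y+f$.
- Both are occupied, and $p=y+g$ is empty for some $g\perp f$. Slide $y$ along $z,z+g$ to $p$.

In each case $y\notin Z$, since $y$ has an empty neighbor. Thus (b), applied to $D$, shows that the move is legal and safe. The result is $G-y$, where $G=D+p$ contains $y'+f$. By (b) and (c) we reach $G-s_i$.

Fact (a), applied to $G-s$, shows that $A=G-s-s_i$ is connected. A path from $s_i$ to $s$ in $S_j$ has interior vertices, because $s\notin\overline Z$. Let $T$ be the component of $A\setminus R$ containing them. Lemma 3 vacates $s$ and fills $s_i$, which gives $D-s+p$.

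All moves lie in the stated region, so removing repeated configurations bounds their number.

Finally, suppose $S$ is the interior of a solid cube. The boundary of the cube lies in $R$. Hence every set $T$ above lies in $S$, and the moves from Lemma 3 take place inside this fixed boundary. The part of a backbone inside the cube is connected, so these moves are safe too. ∎

## 4. Stations

Partition $\mathbb Z^d$ into cubes of side $K$, called *blocks*. In one corner of each block fix a cube of side $\lceil(cK)^{1/d}\rceil+2$, called its *engine*, where $c=c(d)$ is large. The *frame* of a block consists of its boundary cells and its engine. It has $\varphi=O(K^{d-1})$ cells.

Put $\kappa=2\cdot120^d$ and $\sigma=30d^3$. Fix the constant $K$ so large that
$$K^d\ge10\kappa(\varphi+\sigma),$$
and put
$$\delta=\frac1{(12d+6)K^d},\qquad \eta=\frac{8dK}{\delta}.$$

A *station* is a block whose frame is occupied. Its other modules are its *cargo*. In any configuration, the modules of a station form a connected set. For a set $H$ of blocks, $|H|$ counts blocks, and the *density* of $H$ is the fraction of its cells that are occupied.

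**Lemma 5.** *Consider stations $X_i$ of a configuration $C$ whose pairwise distances exceed a suitable constant. Let $u_i\in C$ and $v_i\notin C$ lie in $X_i$ or in adjacent blocks, with $u_i$ outside the engine of $X_i$. If replacing every $u_i$ by $v_i$ gives a connected set $C'$, then $C$ and $C'$ are $O(1)$ steps apart.*

*Proof.* Use the interior of the engine of $X_i$ as a supply. Its complement is connected in both $C$ and $C'$. Choose a ladder $Z$ of $O(K)$ cells containing $u_i$ and $v_i$. For large $c$, Lemma 4 applies to both configurations.

The moves are safe and the stations are far apart. We can therefore run the schedules for all $i$ simultaneously, since a path through any mover has a detour that avoids all movers.

Near $X_i$, the sets $R\cup\overline Z$ for $C$ and $C'$ agree, as do the numbers of modules. The sets $R\cup\overline Z\cup S_j$ are nested in $j$. So both runs end in the same configuration. Follow the first run and then reverse the second. ∎

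A *job* takes one cargo module from a station and puts it in an adjacent block. It becomes cargo if that block is a station with room, and it fills a frame cell if that block is not yet a station.

Jobs can always preserve connectivity. Remove a cargo module at maximum graph distance from its frame. Add a cell adjacent to the receiving station's modules, or, when building a frame, adjacent to an occupied frame cell of either block.

Consider a collection of jobs, $O(1)$ per block, that cannot overdraw or overfill a station in any order. It takes $O(1)$ steps: split it by position into $O(1)$ batches and use Lemma 5. Likewise, by (F4), cargo can be rearranged inside all stations in $O(1)$ steps. Only the *amount* of cargo in a station therefore matters.

**Lemma 6 (rebalancing).** *Let $H$ be a box of blocks with longest side $r$. Suppose two configurations of equal size agree outside $H$, and $H$ consists of stations in both. Then they are $O(r)$ steps apart.*

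*Proof.* Represent cargo by marked slots in the box $H\times[1,K^d-\varphi]$. By (F1), $O(r)$ rounds of disjoint adjacent swaps turn one marking into the other. Each round requires $O(1)$ jobs per station. ∎

Let $\Omega$ be a box of blocks obtained by enlarging $B$ on every side by a sufficiently large constant, at least $\eta$. From now on $L$ denotes its longest side in cells. For $x\in\Omega$ define
$$Q(x,h)=\{y\in\Omega:\|y-x\|_\infty\le h\}.$$
Let $H(x,h)$ be the box of blocks meeting $Q(x,20h)$.

Suppose $h\ge\eta$. Write $H=H(x,h)$, and let $H_0$ be the box of blocks contained in $Q(x,h)$. Every side of $Q(x,h)$ has at least $\eta$ cells, and $|Q(x,20h)|\le60^d|Q(x,h)|$. Rounding to blocks gives
$$K^d|H|\le2|Q(x,20h)|,\qquad |H|\le\kappa|H_0|. \tag{1}$$
Also, every side of $H_0$ has at least four blocks, and $H$ has at most $\delta|H|/2$ boundary blocks.

**Lemma 7 (framing).** *If $C\supseteq Q(x,h)$ and $h\ge\eta$, then $O(h)$ steps turn all blocks of $H(x,h)$ into stations, with no net change outside $H(x,h)$. Consequently, two configurations of equal size that contain $Q(x,h)$ and agree outside $H(x,h)$ are $O(h)$ steps apart.*

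*Proof.* We grow a box of stations, starting from $H_0$. By (1), its average cargo is always at least $K^d/\kappa-\varphi\ge\varphi$. Rebalance so that each station has cargo at least $\varphi$, and choose a direction of growth.

Each line of the box in that direction is a *train*: a run of stations, each with cargo at least $\varphi$. To *feed* a train of length at least two, let each member other than the head send $\varphi$ modules forward if its successor currently has cargo less than $2\varphi$. No station overflows. Afterwards the head has at least $2\varphi$, and every member except the tail has at least $\varphi$. Drop the tail from the train.

Feed once, and let the head complete the frame of the next block. Feed again, and let the head raise that block's cargo to at least $\varphi$. That block becomes the new head. In $O(1)$ steps the train has advanced by one block and become one block shorter.

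A train of length $p\ge4$ can thus advance $p-2\ge p/2$ blocks. Running all trains in parallel either enlarges a side by a factor of at least $3/2$ or reaches a face of $H$. After $O(1)$ repetitions we obtain $H$. The last assertion follows from Lemma 6. ∎

The next lemma is the main source of parallelism. Its running time depends on the diameter of the region being changed, and not on its volume.

**Lemma 8 (editing).** *Let $W$ be a box of blocks with longest side $r$. Let it contain a box $H$ and a connected set $Y$ of blocks, with*
$$2d+1\le r\le\delta|H|,\qquad |Y|\le\delta|H|.$$
*Suppose two configurations of equal size agree outside $H\cup Y$. Suppose that in both, $H$ consists of stations and has density in $[1/\kappa,3/4]$. Then they are $O(r)$ steps apart.*

*Proof.* Enlarge $Y$ if necessary so that $|Y|\ge r$.

**Segments and reservoirs.** A walk around a spanning tree of $Y$ has $2|Y|-1$ entries and visits each block at most $2d+1$ times. Cover it by $p\le3\delta|H|/r$ *segments* of $r$ consecutive entries, using each entry at most twice. Each block then occurs at most $4d+2$ times.

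From a Hamiltonian path of $H$, cut $p$ disjoint subpaths of $(4d+2)K^dr$ blocks each. Call them *reservoirs*. They fit by the choice of $\delta$.

**Routes of bounded congestion.** Pair the $r$ entries of segment $i$ with $r$ distinct blocks of reservoir $i$. These pairs split into $4d+2$ partial permutations of $W$. Extend each to a permutation and apply (F1). Every pair receives a route that uses at most $2d-1$ lines, and every line is used by at most $(8d+4)r$ routes.

Give each route weight $(2d+1)/r$. Form one set for each segment and one for each line, consisting of the routes that belong to it or use it. Each route lies in at most $2d$ sets. By (F2), we can select at least one route for each segment so that each line is used by at most $(8d+4)(2d+1)+2d$ selected routes.

Keep one route per segment. Extend it by walking to one end of the segment and then to the other. This gives a walk of at most $(2d+1)r$ blocks that starts in the reservoir. Call it a *tentacle*. The tentacles cover $Y$.

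A block lies on $d$ lines, in at most $4d+2$ segments and in at most one reservoir. It therefore belongs to tentacle $i$ or reservoir $i$ for at most $\sigma$ indices $i$.

**Conversion.** Start from either configuration and spread the cargo of $H$ evenly by Lemma 6. Every station of $H$ now has more than $\sigma$ cargo modules and more than $\sigma$ empty cells.

We convert each tentacle block outside $H$ into a station with exactly $\lfloor K^d/2\rfloor$ modules. In round $j$, each tentacle converts its $j$-th block, unless that block is in $H$ or has already been converted. Ties are broken by index.

A conversion first completes the frame and then adjusts the cargo. It consists of at most $2K^d$ insertions and removals of single modules. Balance each of them against a previously unused station of the tentacle's reservoir. The reservoir has enough stations for this.

To transfer the module, take a simple path through the reservoir and the earlier blocks of the tentacle, and perform one job on every edge. Intermediate stations have no net change.

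Between transfers, each station of $H$ differs from its initial cargo by at most one, and converted stations are unchanged. All these stations thus have at least $\sigma$ cargo modules and $\sigma$ empty cells. At most $\sigma$ transfer paths use any one of them. So all tentacles can perform one transfer each in $O(1)$ steps, and the whole conversion takes $O(r)$ steps.

Use the same tentacles for both configurations. After rearranging cargo inside stations, the results agree outside $H$. Lemma 6 connects them. ∎

## 5. The unlabeled theorem

In this section $n$ exceeds a sufficiently large constant. Bounded $n$ is treated in Section 7.

### A moving cursor

For $x\in\Omega$, order the cells of $\Omega$ by distance from $x$, then by $\ell_1$-distance from $x$, and then lexicographically. Every prefix is connected. For a connected set $A\subseteq\Omega$ with $x\in A$ and $|A|\le n$, let $\langle A,x\rangle$ consist of $A$ and the first $n-|A|$ cells outside $A$. This is a configuration.

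Put $m_0=(4\eta+1)^d$. Call $(A,x)$ a *state* if $|A|\le n-m_0$. A *cursor operation* changes it to a state $(A',x')$, where $x'$ is adjacent to $x$ and $A\triangle A'\subseteq\{x,x'\}$.

**Lemma 9.** *If $t$ cursor operations lead from $(A,x)$ to $(A',x')$, then $\langle A,x\rangle$ and $\langle A',x'\rangle$ are $O(t+L)$ steps apart.*

*Proof.* Let $h$ be the largest integer with $|A\cup Q(x,h)|\le n$. Then $2\eta\le h<L$. If $t\le h/4$, we have
$$A'\cup Q(x',3h/4)\subseteq A\cup Q(x,h),\qquad A\cup Q(x,h+1)\subseteq A'\cup Q(x',2h).$$
So both configurations contain $Q(x,h/2)$, and they agree outside $Q(x,3h)$. By Lemma 7 they are $O(h)$ steps apart.

In general, process $\lfloor h/4\rfloor$ operations at a time, recomputing $h$ after each batch. Complete batches cost $O(1)$ per operation, and the last batch costs $O(L)$. ∎

Call $\langle\{x\},x\rangle$ a *ball*. By Lemma 9, any two balls are $O(L)$ steps apart. It remains to turn an arbitrary configuration into a ball.

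### Finding modules to remove

Write $\partial H$ for the set of boundary cells of a box $H$.

**Lemma 10.** *There is a constant $c_1$ with the following property. Let $C\subseteq\Omega$ be a configuration, $H$ a box of stations, and $V$ the set of modules outside $H$. Let $m\ge c_1L$, and let $r$ be a power of two such that $Q(x,r)$ contains $H$ and at least $m$ cells of $V$. Then there are sets $V'\subseteq\Omega\setminus H$ and $U\subseteq Q(x,4r)$ such that:*

1. *$V'\cup\partial H$ is connected and $|V'|\le|V|-m/2$;*
2. *$U\cup\partial H$ is connected, $V\triangle V'\subseteq U$, and $|U|\le2\cdot4^dm$.*

*Proof.* Start with $(y,w)=(x,r)$. Suppose $Q(y,2w)$ contains more than $4^dm$ cells of $V$. Cover it by $4^d$ sets $Q(y',w/2)$ with centers in it, and replace $(y,w)$ by $(y',w/2)$ for one that contains at least $m$ cells of $V$. This process stops at $w=1$ at the latest, and it preserves $Q(y,4w)\subseteq Q(x,4r)$. At the end,
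$$|V\cap Q(y,w)|\ge m,\qquad |V\cap Q(y,2w)|\le4^dm.$$

By averaging, there is an integer $t\in(w,2w]$ for which
$$\Lambda=\{v\in V:\|v-y\|_\infty=t\}$$
has at most $4^dm/w$ cells.

Put $\varepsilon=4^{-d-1}$ and $q=\lceil\varepsilon w/d\rceil$. Measure coordinates from the minimal corner of $Q(y,t)$. Let $\Gamma$ consist of the cells of this box that have at least $d-1$ coordinates divisible by $q$. It is a connected union of $O(1)$ line segments. Every cell of the box has a lattice path of length at most $\varepsilon w$ to $\Gamma$.

Let $J$ consist of $\Gamma$, such a path from each cell of $\Lambda$, and a shortest lattice path from $\Gamma$ to $\partial H$. Then $J$ is connected, and for large $c_1$,
$$|J\setminus\Lambda|\le m/4+O(L)\le m/2.$$
Define
$$V'=(V\setminus Q(y,t-1))\cup(J\setminus H),\qquad U=J\cup(V\cap Q(y,t)).$$
The size bounds and the inclusion $V\triangle V'\subseteq U$ follow at once.

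For connectivity, follow a path in $C$ from $v\in V$ to $\partial H$. If $v\notin Q(y,t-1)$, the path meets $\Lambda\cup\partial H$ before it meets $V\cap Q(y,t-1)$. If $v\in Q(y,t-1)$, it meets $\Lambda\cup\partial H$ before leaving $Q(y,t)$. Finally, each cell of $J\setminus H$ is joined to $\partial H$ through $J\setminus H$. These observations prove both connectivity claims. ∎

### Reaching a ball

Let $C\subseteq B$ be the input. We first choose a point $x_0$ such that
$$|C\cap Q(x_0,r)|\ge n\left(\frac r{4L}\right)^d\qquad(1\le r\le L). \tag{2}$$
To find it, enclose $\Omega$ in a cube whose side is a power of two less than $2L$. Repeatedly pass to the most populated of the $2^d$ subcubes of half the side. The final cell is $x_0$. The cube in this chain with side in $(r/2,r]$ gives (2).

**Phase 1: create a cursor.** Let $N_0$, and then $M$, be large constants. Put $\ell=\min(n-1,ML)$. By (F5), choose subtrees $S\subseteq S'$ with
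$$N_0\le|S|\le2dN_0,\qquad \ell\le|S'|\le2d\ell.$$
Let $R'=C\setminus S'$, and let $x'\in R'$ be the parent of the root of $S'$.

Order $S$ as a supply, starting at its root $s_1$. Choose a ladder $Z$ of constant size containing the cube of radius $3m_0+2$ about $s_1$. For large $N_0$, Lemma 4 reaches
$$C_1=(C\setminus S)\cup\overline Z\cup S_j$$
in $O(1)$ moves. We take the margin of $\Omega$ to be at least $N_0$, so that $C_1\subseteq\Omega$.

The connected set $S$ is larger than this cube. It therefore has cells at distances $3,6,\dots,3m_0$ from $s_1$. Let $F$ contain one cell at each of these distances. Each cell of $F$ is completely surrounded by cells of the cube outside $F$, so deleting $F$ cannot disconnect a set containing the cube.

Thus $(C_1\setminus F,s_1)$ is a state, and $C_1=\langle C_1\setminus F,s_1\rangle$.

**Phase 2: collect $S'$.** The set
$$T=\big((S'\setminus S)\cup\overline Z\cup S_j\cup\{x'\}\big)\setminus F$$
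is connected and has $O(L)$ cells. Also $C_1\setminus F=R'\cup T$.

Walk the cursor in $T$ to $x'$. Then traverse a spanning tree of $T$ rooted at $x'$ in depth-first order. Delete each cell outside $R'$ when leaving it for the last time. The remaining set is always connected, and we reach the state $(R',x')$.

If $\ell=n-1$, this state represents a ball, and Lemma 9 finishes the proof. Otherwise, walk the cursor along a shortest lattice path to $x_0$, adding the cells it visits. The final state $(A,x_0)$ satisfies $n-|A|\ge(M-d)L$.

By Lemma 9 all this takes $O(L)$ steps. The resulting configuration contains $R'$ and a set $Q(x_0,h_0)$ with
$$h_0\ge\eta,\qquad |Q(x_0,h_0+1)|>(M-d)L. \tag{3}$$

**Phase 3: grow the core.** We run stages for $h=h_0,2h_0,4h_0,\dots$. At the start of a stage, $Q(x_0,h)$ is full. Put
$$H=H(x_0,h),\qquad m=\delta|H|/4^{d+1}.$$
By (3), a large enough $M$ ensures $m\ge c_1L$ and $L\le\delta|H|$.

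Turn $H$ into stations by Lemma 7. Its density is at least $1/\kappa$. Let $V$ be the current set of modules outside $H$. While $V\ne\varnothing$ and the density of $H$ is below $1/2$, perform an *edit* as follows.

- If $|V|<m$, put $V'=\varnothing$, $U=V$ and $W=\Omega$.
- Otherwise, let $r$ be the least power of two for which $Q(x_0,r)$ contains $H$ and at least $m$ cells of $V$. Take $V',U$ from Lemma 10. Let $W$ be the box of blocks meeting $Q(x_0,4r)$.

The target of the edit has $V'$ outside $H$ and stores the $|V|-|V'|$ saved modules as cargo in $H$. Since $|U|\le\delta|H|/2$, the density stays below $3/4$. Let $Y$ be the set of blocks meeting $U\cup\partial H$. It is connected and has at most $\delta|H|$ blocks. Lemma 8 therefore performs the edit.

When the edits stop, there are two cases.

*Case 1: $20h<L$ and the density is at least $1/2$.* Along a longest direction of $\Omega$, the blocks meeting $Q(x_0,2h)$ span at most $5h$ cells, while $H$ spans at least $20h$. So there are at most $|H|/4$ such blocks. The total cargo is at least
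$$(K^d/2-\varphi)|H|\ge K^d|H|/4.$$
Fill these blocks by Lemma 6 and start the next stage.

*Case 2: $20h\ge L$ or the density is below $1/2$.* Then $V=\varnothing$. The ball at $x_0$ contains $Q(x_0,h)$. It lies in $Q(x_0,20h)$, either because this set is $\Omega$ or by (1). Lemma 7 transforms the ball into a configuration inside $H$ in which every block of $H$ is a station. Lemma 6 connects that configuration to ours. We thus reach the ball in $O(h)$ steps and stop.

**Makespan.** Framing and rebalancing cost $O(h)$ per stage, and hence $O(L)$ in total. An edit with $|V|<m$ occurs at most once and costs $O(L)$.

Every other edit adds at least $m/2$ modules to $H$. Since $m$ is a constant multiple of $|H|$, a stage has $O(1)$ edits. Each costs $O(r)$, so it remains to bound $r$.

The number of cells that an edit vacates outside $H$ is at most a constant times the number of modules it adds to $H$. The boxes $H$ are nested, and the number of modules in the current box never decreases from one operation to the next. So all edits up to the present have vacated $O(|H|)$ cells outside $H$. Phases 1 and 2 vacated at most $|S'|=O(L)=O(|H|)$ cells of the input.

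Hence all but $O(|H|)$ cells of the *original* configuration belong to $V$. By (2), together with the trivial bound $r\le2L$,
$$r=O\big(h+L(|H|/n)^{1/d}\big).$$

Edits occur only in stages with $20h<L$. Let $h^*$ be the last such stage. Comparing sides in a longest direction of $\Omega$ and using (1) gives
$$|H(x_0,h)|\le3\frac h{h^*}|H(x_0,h^*)|=O\!\left(n\frac h{h^*}\right).$$
The total cost of the edits is therefore
$$\sum_{h\le h^*}O\big(h+L(h/h^*)^{1/d}\big)=O(L),$$
because $h$ doubles from stage to stage.

All moves stay within $O(1)$ of $\Omega$, and no chain move was used. This proves the unlabeled theorem for large $n$.

## 6. Labels

It suffices to find one shape of $n$ modules, within $O(1)$ of $B$, on which every permutation can be realized in $O(L)$ steps with a constant margin. Indeed, we can then move $C$ to that shape, permute the labels, and reverse a schedule that moves $C'$ to that shape.

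**Lemma 11.** *Consider a solid strip $[1,\ell]\times[1,4]$ in a coordinate plane, with $\ell\ge8$ and with the four cells beyond each end empty. Every permutation of a row can be realized in $O(\ell)$ steps inside $[0,\ell+1]\times[1,4]$, with all other modules restored. In each step the stationary modules are connected and occupy all but at most two cells of each of rows $1$ and $4$.*

*Proof.* Let $2\le j\le\ell-3$. To *open* $(j,2)$, turn $(1,2)$ around $(1,1)$ to $(0,1)$, and then shift $(2,2),\dots,(j,2)$ left by a chain move along row $1$. We open $(j,3)$ symmetrically, using row $4$. Openings do not disturb columns beyond $j$. Each operation below ends by reversing its openings.

*Local swaps.* Open $(j,2)$ and $(j,3)$. The two remaining modules of $\{j,j+1\}\times\{2,3\}$ can be exchanged by four slides along the walls of this square. This gives a transposition.

Alternatively, open only $(j,2)$ and play the 15-puzzle in columns $j,\dots,j+3$. Every puzzle move is a legal slide. By (F3), this gives all even permutations of columns $j+1,\dots,j+3$.

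Together these operations give all permutations of those three columns. Using their mirror images as well, we can swap any two adjacent cells of the strip in $O(1)$ steps. The same then holds for any two cells at bounded distance.

*A conveyor.* Open $(2,2)$. Move the hole successively to $(\ell,2)$, $(\ell,3)$, $(2,3)$ and $(2,2)$, in one step each. Column $1$ keeps the backbone connected. In $O(1)$ steps this cyclically shifts the *belt*
$$([2,\ell]\times\{2,3\})-(2,2),$$
which has $2\ell-3$ slots.

*Permuting row $1$.* Every permutation is a product of two involutions, so consider an involution. Give each of its transpositions $(x\,y)$ its own slot, which travels with the belt. Run the belt for three full laps. Swap the content of the slot with $x$ in the first lap, with $y$ in the second, and with $x$ in the third, each time when the slot passes within distance $2$.

This exchanges $x$ and $y$ and restores the belt. In total it takes $O(\ell)$ shifts and swaps.

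Row $4$ is symmetric. Rows $2$ and $3$ can be exchanged with rows $1$ and $4$, respectively, by $\ell$ local swaps. The assertion about stationary modules holds in each move described. ∎

**The shape.** Write $n=8^dq+k$ with $0\le k<8^d$. Call aligned cubes of side $8$ *tiles*, and put $\beta=8^d+2$. Enlarge $B$ by a constant to a box of tiles with at least $\beta$ tiles per side. Take its minimal cell to be $(1,\dots,1)$.

Inside this box, choose a maximal box $D_0$ of tiles with the same corner, at least $\beta$ tiles per side, and at most $q$ tiles in total. It exists for large $n$.

If $D_0$ has fewer than $q$ tiles, it can be extended by one layer in some direction, say the $d$-th. By maximality, that layer has more tiles than are missing. Add a lexicographically initial part of it to obtain a shape $D$ with exactly $q$ tiles. If no tiles are missing, put $D=D_0$. Every axis-parallel line that meets $D$ meets it in an interval starting at coordinate $1$.

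**Permuting $D$.** Ignore the $k$ remaining modules for now. For a given axis direction, partition $D$ into aligned strips that are maximal in that direction, four cells wide in a second direction, and one cell wide in all others.

Lemma 11 can run in any set of these strips simultaneously. Two adjacent strips touch in at least eight pairs of cells between an outer row of one and an outer row of the other. At most four of these pairs are broken in a step, so the backbone stays connected.

Thus any permutation that maps every line of one direction to itself takes $O(L)$ steps. By (F1), so does any permutation of $D_0$.

For $i=1,2$, let $\tau_i$ exchange the tiles of $D\setminus D_0$, by translation, with the tiles below them in layer $i$. These permutations preserve all lines of direction $d$. Any two cells of $D$ are both mapped into $D_0$ by one of $\mathrm{id},\tau_1,\tau_2$. Grouping its transpositions accordingly, we can write any involution of $D$ as a product of three permutations of $D_0$, conjugated by these three maps. Hence every permutation of $D$ takes $O(L)$ steps.

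**The remaining modules.** Place them at $(8+3i,1,\dots,1,0)$ for $1\le i\le k$. In $O(1)$ moves they can walk along the surface to the cells $(0,1,\dots,1,8+3i)$, and they can return by reversing those moves. No strip is adjacent to cells of both placements. So we can split each round of strip operations into two, in such a way that the extra modules never touch an active strip.

An extra module can also be exchanged with a module of $D$. In coordinates $1$ and $d$, let it be at $(x,0)$.

1. Turn $(x+1,1)$ around $(x+2,1)$ to $(x+2,0)$.
2. Turn the extra module around $(x,1)$ to $(x+1,1)$.
3. Slide the expelled module back to $(x,0)$.

Since $k=O(1)$, every permutation of all $n$ modules is a product of $O(1)$ such exchanges and permutations of $D$. This proves the labeled theorem for large $n$.

## 7. Bounded $n$ and running time

Suppose $2\le n=O(1)$. Choose a non-cut module $u$ and a neighboring module $v$. Apply (F4) to $C-u$ with $F=\{v\}$, and realize each replacement by Lemma 3 with $R=\{u\}$. In $O(1)$ moves this turns $C$ into the straight line that starts with $u,v$.

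A line can *crawl* one cell by passing its last module along its side to the front. It can change direction by turning an end module and straightening again. Hence any line near $B$ reaches any other in $O(L)$ moves, staying within $O(1)$ of $B$.

For $n\ge3$, the first two modules of a line $(1,0),(2,0),(3,0),\dots$ can be exchanged as follows.

1. Move the first through $(2,1)$ to $(3,1)$.
2. Turn the second to $(3,-1)$.
3. Turn the first to $(2,0)$.
4. Move the second through $(2,-1)$ to $(1,0)$.

Crawling shifts the order of the labels cyclically. Conjugating this exchange by crawls gives all adjacent transpositions, and hence all permutations, in $O(1)$ moves.

Finally, all constructions above are explicit and take place in $O(L^d)$ cells. They use graph searches, move sequences of constant size, (F1) and (F2). They therefore run in time polynomial in $L$. This completes the proof of Theorem 1. ∎

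## References

1. H. A. Akitaya, S. P. Fekete, P. Kramer, S. Molaei, C. Rieck, F. Stock, T. Wallner. Sliding squares in parallel. ESA 2025; full version arXiv:2412.05523.
2. H. A. Akitaya, J. Dorfer, P. Kramer, C. Rieck, G. Shahrouzi, F. Stock. Sliding cubes in parallel. ESA 2026; results quoted from arXiv:2603.08537.
3. Z. Abel, H. A. Akitaya, S. D. Kominers, M. Korman, F. Stock. A universal in-place reconfiguration algorithm for sliding cube-shaped robots in a quadratic number of moves. SoCG 2024.
4. I. Kostitsyna, T. Ophelders, I. Parada, T. Peters, W. Sonke, B. Speckmann. Optimal in-place compaction of sliding cubes. SWAT 2024.
5. S. P. Fekete, P. Keldenich, R. Kosfeld, C. Rieck, C. Scheffer. Connected coordinated motion planning with bounded stretch. *Autonomous Agents and Multi-Agent Systems* 37 (2023), 43.
6. M. Gozon, J. Yu. On computing makespan-optimal solutions for generalized sliding-tile puzzles. AAAI 2024; arXiv:2312.10887.
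7. F. Annexstein, M. Baumslag. A unified approach to off-line permutation routing on parallel networks. SPAA 1990.
8. N. Alon, F. R. K. Chung, R. L. Graham. Routing permutations on graphs via matchings. *SIAM Journal on Discrete Mathematics* 7 (1994), 513–530.
9. J. Beck, T. Fiala. "Integer-making" theorems. *Discrete Applied Mathematics* 3 (1981), 1–8.
10. R. M. Wilson. Graph puzzles, homotopy, and the alternating group. *Journal of Combinatorial Theory, Series B* 16 (1974), 86–96.
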